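\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,booktabs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bP}{\mathbb P}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\disc}{disc}

\title[Purely inseparable morphisms between K3 surfaces]
{Purely inseparable morphisms of arbitrary degree between K3 surfaces in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J28 (Primary) 14G17, 14J17, 14L30 (Secondary)}

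\begin{document}

\begin{abstract}
We determine the degrees of the finite purely inseparable morphisms between K3 surfaces with rational double points
that neither factor through the Frobenius nor come from isogenies of abelian surfaces.
In finite height they are exactly $2,3,4,5,7,8,9,16$, and we also classify the heights and the singularities.
In the supersingular case they are exactly the powers $p^n$ with $p \leq 7$ and $n \geq 2$,
and the even powers of $11$ and $13$.
This extends Matsumoto's classification in degree $p$ to all degrees.
\end{abstract}

\maketitle

\section{Introduction}

An \emph{RDP K3 surface} is a proper surface with at worst rational double points (RDPs) whose minimal resolution is a K3 surface.
In characteristic $p$ it may carry nonzero derivations, although its resolution does not.
This leads to purely inseparable morphisms between such surfaces other than powers of the Frobenius.

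Matsumoto classified the finite ones of degree $p$ \cite[Theorems 4.6 and 5.2]{Mat23a}.
After a tame cyclic covering, each becomes an isogeny of abelian surfaces
or the quotient of an RDP K3 surface by $\mu_p$ ($p \leq 7$) or $\alpha_p$ ($p \leq 5$),
and he listed the singularities.
He later computed the heights of these quotients \cite{Mat23b}.
In higher degree, he showed that symplectic $\mu_n$-actions exist exactly for $n \leq 8$ \cite{Mat23c}.
The general case does not follow from these results by induction.
The intermediate surfaces need not be K3 surfaces, and when they are, one still has to bound the number of steps.

In this paper we allow any degree and assume no group action.
We call a finite purely inseparable morphism \emph{primitive} if it does not factor through the Frobenius.
Every finite purely inseparable morphism is a power of the Frobenius followed by a primitive one.
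Isogenies of abelian surfaces induce primitive morphisms of every degree $p^n$ between their K3 quotients,
and we say that these are \emph{of abelian type}.

\medskip

Our main result (Theorem \ref{thm:main}) is the complete list of degrees $q > 1$
of primitive morphisms between RDP K3 surfaces that are not of abelian type.
\begin{itemize}
\item For surfaces of finite height, the degrees are $2,3,4,5,7,8,9,16$.
\item For supersingular surfaces, the degrees are $p^n$ with $p \leq 7$ and $n \geq 2$,
and $p^n$ with $p \in \{11,13\}$ and $n$ even.
\end{itemize}
Thus the bound $p \leq 7$ from degree $p$ becomes $p \leq 13$, and this is sharp.
The degrees $9$ and $16$ have no counterpart among symplectic $\mu_n$-actions.
In finite height we determine the heights and the singularities as well (Theorem \ref{thm:table}),
and we show that the classification also governs the inseparable part of an arbitrary finite morphism (Proposition \ref{prop:finite}).
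In the supersingular case we determine the degrees but do not list the singularities.

Section \ref{sec:prelim} collects the results in degree $p$ that we use.
In Section \ref{sec:chain} we factor a primitive morphism into steps of degree $p$ and state the theorems.
In finite height the intermediate surfaces have trivial tangent sheaf after a tame covering,
and we study such surfaces in Section \ref{sec:inner}.
Attaching a line of derivations to each singular point, as we do there, is an idea from the study of canonical coverings of Enriques surfaces
by Ekedahl--Hyland--Shepherd-Barron \cite{EHS}, Schr\"oer \cite{Sch}, and Matsumoto \cite{Mat22a}.
Sections \ref{sec:finite} and \ref{sec:ss} prove the restrictions in the two cases.
Section \ref{sec:examples} shows that everything they allow occurs.

\medskip

The base field $k$ is algebraically closed of characteristic $p > 0$.

\section{Preliminary on RDP K3 surfaces} \label{sec:prelim}

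\subsection{Conventions}

Surfaces are normal and projective, and $\tilde X$ is the minimal resolution of $X$.
Divisors are Weil divisors. Pullbacks of reflexive sheaves, and maps between them, are considered in codimension one.
All our surfaces are finite images of RDP surfaces, hence $\bQ$-factorial.

A \emph{partial resolution} of an RDP surface $X$ is a normal surface between $\tilde X$ and $X$.
The \emph{total index} of $X$ is the number of exceptional curves of $\tilde X \to X$.
The curves of $A_N$ form a chain $e_1, \dots, e_N$.
Those of $D_N$ form a chain $e_1, \dots, e_{N-2}$ with $e_{N-1}, e_N$ attached to $e_{N-2}$.
Both $A_0$ and $D_0$ mean a smooth point.
We use Artin's coindices \cite{Art77} and often omit them.

A finite purely inseparable morphism is a homeomorphism.
We use it to identify the points of the source and the target, and also the prime divisors over them.
It preserves $b_2$, the Picard number, and the prime-to-$p$ part of the class group of each complete local ring.
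In particular, between RDP K3 surfaces it preserves the total index $22 - b_2$.

The height of an RDP K3 surface $X$ is that of $\tilde X$.
If it is a finite number $h$, then $\rho(\tilde X) \leq 22 - 2h$.
Otherwise $X$ is \emph{supersingular}: then $\rho(\tilde X) = 22$ by the Tate conjecture \cite{MP,KMP,IIK},
and $\disc \Pic(\tilde X) = -p^{2\sigma}$ for an integer $\sigma \geq 1$ \cite{Art74}.

\begin{defn}
Let $\pi \colon X \to Y$ be a finite purely inseparable morphism between RDP K3 surfaces.
A prime divisor is \emph{common} if it is an exceptional curve of both $\tilde X \to X$ and $\tilde Y \to Y$.
We say that $\pi$ is \emph{maximal} if there is no common divisor.
\end{defn}

Extracting all common divisors gives partial resolutions $X'$ and $Y'$.
The normalization of $Y'$ in $k(X)$ has the same exceptional curves over $X$ as $X'$, so it equals $X'$.
Hence $X' \to Y'$ is finite and maximal. We call it the \emph{maximal model} of $\pi$.
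For $\mu_p$- and $\alpha_p$-quotients it is the model of \cite[Corollary 3.5]{Mat23a}.

\subsection{Quotients of degree $p$}

A derivation $D$ \emph{fixes} a point $x$ if $D(\fm_x) \subset \fm_x$. It then extends to the blow-up at $x$.
Actions of $\mu_p$ and $\alpha_p$ correspond to derivations with $D^p = D$ and $D^p = 0$.
We call these derivations, and the lines they span, \emph{multiplicative} and \emph{additive} respectively.
The next three theorems are due to Matsumoto.

\begin{thm}[{\cite[Theorem 3.3]{Mat23a}}] \label{thm:local}
Let $X \to Y$ be the quotient of an RDP surface by a $p$-closed derivation $D$ that does not fix the point $P$.
\begin{enumerate}
\item If $P$ is singular, and $p \geq 7$ or $P$ is of type $A$,
then $P$ is formally $xy = z^{mp}$ and $D$ is a unit multiple of $\partial_z$.
\item The image of $P$ is smooth except in the following cases,
in which $X \times_Y \tilde Y$ is a partial resolution at $P$ with the indicated singularities.
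\[
\begin{array}{llll}
p & X & Y & X \times_Y \tilde Y \\ \hline
\text{any} & A_{mp-1} \ (m \geq 2) & A_{m-1} & mA_{p-1} \\
3 & E_7^0 & A_1 & E_6^0 \\
2 & D_{2m+1}^0 & A_1 & D_{2m}^0 \\
2 & E_6^0 & A_2 & D_4^0
\end{array}
\]
\end{enumerate}
\end{thm}

\begin{thm}[{\cite[Corollary 3.5 and Section 4]{Mat23a}, \cite[Theorem 1.3 and Section 6]{Mat23b}}] \label{thm:degp}
Let $\pi \colon X \to Y$ be a $G$-quotient morphism between RDP K3 surfaces, where $G \in \{\mu_p, \alpha_p\}$.
\begin{enumerate}
\item The action has a fixed point and preserves the $2$-form.
The dual morphism $\pi' \colon Y \to X^{(p)}$ is also a $\mu_p$- or $\alpha_p$-quotient.
\item The maximal model $X' \to Y'$ is a $G$-quotient.
It is obtained by repeatedly blowing up fixed RDPs and then applying Theorem \ref{thm:local}(2).
The fixed points of $X'$ are the singular points of $Y'$, and their images are exactly the fixed points of $X$.
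\item The pair $(G, \Sing(Y'))$ is one of the following.
\[
\begin{array}{l|cccccc}
G & \mu_p \ (p \leq 7) & \alpha_5 & \alpha_3 & \alpha_2 & \alpha_2 & \alpha_2 \\ \hline
\Sing(Y') & \frac{24}{p+1} A_{p-1} & 2E_8^0 & 2E_6^0 & 2D_4^0 & D_8^0 & E_8^0 \\
\varepsilon(\pi) & 0 & 1 & 1 & 1 & 2 & 3
\end{array}
\]
With $\varepsilon$ defined by the last row, $X$ and $Y$ have height $1 + \varepsilon(\pi) + \varepsilon(\pi')$.
\end{enumerate}
\end{thm}

Applying (3) to $\pi'$ describes $\Sing(X')$.

\begin{thm}[{\cite[Theorem 1.2 and Section 6]{Mat23b}}] \label{thm:coindex}
Consider an RDP K3 surface of height $h$.
If $p = 2$ and $h \leq 3$, a point $D_N$ has coindex $\max \{0, \lfloor N/2 \rfloor - 2^{h-1}\}$.
If $p = 2$, a point $E_8^r$ with $r \geq 2$ forces $h = 5 - r$.
If $p = 3$, points $E_6$ and $E_8$ have coindices $\max\{0, 2-h\}$ and $\max\{0, 3-h\}$ respectively.
\end{thm}

We write $\tau$ for the Tjurina number, and $\tau(X)$ for its sum over $\Sing(X)$.
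It is at least the index, and we need the following values \cite{Art77}.
\begin{itemize}
\item For any $p$, $\tau(A_{mp-1}) = mp$.
\item For $p = 2$, $\tau(D_{2m}^r) = \tau(D_{2m+1}^r) = 4m - 2r$ and $\tau(E_6^0) = 8$.
\item For $p = 3$, $\tau(E_6^0) = \tau(E_7^0) = 9$ and $\tau(E_8^r) = 12 - 2r$.
\end{itemize}
In particular the partial resolutions in Theorem \ref{thm:local}(2) preserve $\tau$.

\subsection{Derivations}

The tangent module of $xy = z^{mp}$ is free with basis
$\delta_1 = x \partial_x - y \partial_y$ and $\delta_2 = \partial_z$.

\begin{lem} \label{lem:A}
A derivation $D$ fixing a point $A_{w-1}$ extends to the minimal resolution.
If $D$ is multiplicative and preserves a non-vanishing $2$-form, then it has $w$ fixed points on the exceptional locus,
the quotient singularity is $A_{pw-1}$, and $e_i$ becomes $e_{pi}$.
\end{lem}
\begin{proof}
The blow-up of $xy = z^w$ is singular only if $w \geq 4$, at the origin of $x'y' = z^{w-2}$.
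There $D(z) \in (z)$, so $y' D(x') + x' D(y') \in (z^{w-2})$, and the origin is again fixed.
The first assertion follows by induction.

In the second case, at each fixed point of the resolution $D$ is linearizable with weights $(a,-a)$, $a \neq 0$.
So the fixed points are isolated and give points $A_{p-1}$.
Each $e_i$ is invariant because its normal bundle is negative, and hence contains exactly two fixed points.
The images of the two coordinate axes at a fixed point meet the opposite ends of the chain $A_{p-1}$. This gives the stated diagram.
\end{proof}

The number $b_2 - \rho$ of a smooth model does not increase under dominant rational maps of surfaces \cite{Shio}.
It is therefore invariant under purely inseparable ones.
It vanishes for ruled, Enriques, and (quasi-)hyperelliptic surfaces.

\begin{lem} \label{lem:finiteheight}
Let $X$ be an RDP K3 surface of finite height.
\begin{enumerate}
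\item If $X \to W$ is finite and purely inseparable, then a positive multiple of $K_W$ is effective.
If moreover $K_W \equiv 0$, then $W$ is an RDP K3 surface of finite height.
\item The sheaf $T_X$ is slope semistable for every polarization.
A nonzero derivation on $X$ fixes no curve, and if it is $p$-closed then the quotient is an RDP K3 surface.
\end{enumerate}
\end{lem}
\begin{proof}
(1) We have $b_1(\tilde W) = 0$ and $b_2(\tilde W) > \rho(\tilde W)$. So $\tilde W$ is not ruled, and it has a nonzero pluricanonical form.
If $K_W \equiv 0$, then $-K_{\tilde W}$ is numerically an effective exceptional $\bQ$-divisor, which must be zero.
So $W$ has only RDPs, and $\tilde W$ is a K3 surface by the classification of surfaces.

(2) Let $\cF \subset T_X$ be saturated of rank one and positive degree.
The $p$-th power map $\cF^{\otimes p} \to T_X/\cF \cong \cF^{-1}$ vanishes, so $\cF$ is $p$-closed.
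By the Rudakov--Shafarevich formula \cite{RS}, the canonical sheaf of the quotient pulls back to $\cF^{1-p}$. This contradicts (1).
The other assertions follow from this, the same formula, and (1).
\end{proof}

\begin{lem} \label{lem:tau}
An RDP K3 surface $X$ satisfies $\chi(T_X) = \tau(X) - 20$ and $h^0(T_X) = h^2(T_X)$.
If $X$ has finite height, then $T_X \cong \cO_X^{\oplus 2}$ if and only if $\tau(X) = 24$.
\end{lem}
\begin{proof}
The surface $X$ is a local complete intersection.
Its virtual tangent bundle has $c_1 = 0$ and Euler characteristic $\chi(T_X) - \tau(X)$.
Riemann--Roch \cite[Corollary 18.3.1]{Ful} gives $c_2 = 12 \chi(\cO_X) = 24$, and then $\chi(T_X) - \tau(X) = 4 - c_2 = -20$.
Serre duality and $T_X^\vee \cong T_X$ give $h^0 = h^2$.

If $T_X$ is trivial, then $\chi(T_X) = 4$. Conversely, if $\tau(X) = 24$, there are two linearly independent derivations $D_1, D_2$.
They are independent over $k(X)$, since neither fixes a curve.
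So $D_1 \wedge D_2$ is a nonzero section of the trivial sheaf $\cO_X(-K_X)$, and $D_1, D_2$ is a basis of $T_X$.
\end{proof}

\section{Primitive morphisms} \label{sec:chain}

\subsection{Factorization into steps of degree $p$}

Let $\pi \colon X \to Y$ be a primitive morphism of surfaces, of degree $q = p^n > 1$.
Since $k(Y) \not\subset k(X)^p$, the field $k(Y) k(X)^p$ has index $p$ in $k(X)$. So $k(X)/k(Y)$ is simple.
Its intermediate fields give a unique factorization
\[
X = X_0 \xrightarrow{\pi_0} X_1 \xrightarrow{\pi_1} \dots \xrightarrow{\pi_{n-1}} X_n = Y
\]
into morphisms of degree $p$.
Let $\cF_i \subset T_{X_i}$ ($i < n$) be the saturated subsheaf defining $\pi_i$,
and $\cG_i \subset T_{X_i}$ ($i > 0$) the one defining the dual $\pi'_{i-1} \colon X_i \to X_{i-1}^{(p)}$.
We write $F_i$ and $G_i$ for their divisor classes.

Inside $\Omega^1_{X_i}$, the forms coming from $X_{i+1}$ span $\cF_i^\perp$, and the forms that vanish on $X_{i-1}$ span $\cG_i^\perp$.
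A morphism is primitive if and only if its differential is nonzero.
Hence \emph{a chain of steps of degree $p$ is primitive if and only if $\cF_i \neq \cG_i$ for $0 < i < n$}.
In particular the \emph{dual} $Y \to X^{(q)}$ is primitive.
Its chain is the reversed one, up to Frobenius twists, which we suppress when reversing steps.

For $0 < i < n$, let $\Delta_i \geq 0$ be the divisor of zeros of $\cF_i \otimes \cG_i \to \det T_{X_i}$.
We call $\pi$ \emph{transversal} if all $\Delta_i$ are zero.

\begin{prop} \label{prop:formula}
We have $F_i + \Delta_i \sim \pi'^*_{i-1} F_{i-1}^{(p)}$ for $0 < i < n$. After pulling back to $X$,
\begin{equation} \label{eq:formula}
K_Y - K_X + (q-1) F_0 \sim \sum_{j=1}^{n-1} (p^{n-j} - 1) \Delta_j .
\end{equation}
\end{prop}
\begin{proof}
By definition $K_{X_i} + F_i + G_i + \Delta_i \sim 0$.
By \cite[Proposition 2.14]{Mat23a},
\begin{equation} \label{eq:dual}
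K_{X_i} + F_i + \pi_i^* G_{i+1} \sim 0, \qquad K_{X_i} + G_i + \pi'^*_{i-1} F_{i-1}^{(p)} \sim 0.
\end{equation}
This gives the first assertion. On $X$ it yields $F_i \sim p^i F_0 - \sum_{j \leq i} p^{i-j} \Delta_j$.
Now sum the Rudakov--Shafarevich formulas $K_{X_i} \sim K_{X_{i+1}} + (p-1) F_i$.
\end{proof}

Suppose now that $X$ and $Y$ are RDP K3 surfaces.
By \eqref{eq:formula}, a multiple of $F_0$ is effective, and $\pi$ is transversal if and only if $F_0 \equiv 0$.
In that case all $F_i$, $G_i$, $K_{X_i}$ are numerically trivial, and the order $r$ of $F_0$ divides $q-1$.

A Galois covering of one $X_i$ that is \'etale in codimension one induces such coverings of all of them,
by the topological invariance of the \'etale site.
For transversal $\pi$, we write $\bar\pi \colon \bar X = \bar X_0 \to \dots \to \bar X_n = \bar Y$
for the chain induced by the cyclic covering of degree $r$ that trivializes $F_0$.
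All $\bar\cF_i$ are trivial by Proposition \ref{prop:formula}.

\begin{defn}
We say that $\pi$ is \emph{of abelian type} if it is the morphism $A/\Gamma \to B/\Gamma$
induced by a $\Gamma$-equivariant purely inseparable isogeny $A \to B$ of abelian surfaces.
Here $\Gamma$ is a finite group acting faithfully, not necessarily fixing the origins.
\end{defn}

\begin{lem} \label{lem:abelian}
\ \begin{enumerate}
\item The morphism $\pi$ is of abelian type if and only if it is transversal
and some $X_i$ has a Galois covering by an abelian surface that is \'etale in codimension one.
Then every $X_i$ has such a covering, and no $X_i$ has a point $A_{p^e-1}$ with $e \geq 1$.
\item If the maximal model of $\pi$ is of abelian type, then it equals $\pi$.
\item Suppose $\pi$ is transversal and not of abelian type.
If $p \geq 5$, or $X$ has finite height, or $n = 1$, then $\bar X$ is an RDP K3 surface of the same height as $X$.
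\end{enumerate}
\end{lem}
\begin{proof}
(1) If $\pi$ is of abelian type, then $A \to X$ is \'etale in codimension one, since both canonical classes vanish.
The pullback of $\cF_0$ is translation invariant, so $F_0 \equiv 0$.
Conversely, consider the induced coverings of the chain.
On an abelian surface, a numerically trivial subsheaf of rank one of the tangent sheaf is generated by an invariant derivation.
So the neighbors of an abelian surface in the chain are abelian, and hence all members are.
Finally, $A_{p^e-1}$ has trivial local fundamental group \cite{Art77}.

(2) A finite quotient of an abelian surface has no curve of negative self-intersection.

(3) The covering is tame, so $\bar X$ is an RDP surface with trivial canonical class.
If $p \geq 5$, or if $b_2 > \rho$ on its resolution, it is an abelian or RDP K3 surface.
For $n = 1$ the same holds by \cite[Theorem 5.2]{Mat23a}. It is not abelian, by (1).
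The pullback is bijective on $H^2(\cO)$ since $p \nmid r$.
So it is bijective on every $H^2(W_m \cO)$, and the heights agree.
\end{proof}

\subsection{Statement of the results}

\begin{thm} \label{thm:main}
Let $\pi \colon X \to Y$ be a primitive morphism of degree $q = p^n > 1$ between RDP K3 surfaces, not of abelian type.
\begin{enumerate}
\item If $X$ has finite height, then $q \in \{2,3,4,5,7,8,9,16\}$.
\item If $X$ is supersingular, then either $p \leq 7$ and $n \geq 2$, or $p \in \{11,13\}$ and $n$ is even.
\end{enumerate}
In each case all the listed degrees occur.
\end{thm}

\begin{thm} \label{thm:table}
Suppose moreover that $X$ has finite height $h$, that $n \geq 2$, and that $\pi$ is maximal.
Then, after replacing $\pi$ with its dual if necessary,
$\bar\pi$ is a composite of $\mu_p$-quotients between RDP K3 surfaces,
and $(q, h, r, \Sing(X), \Sing(Y))$ is a row of Table \ref{table:main}.
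Every row occurs.
\end{thm}

\begin{table}[ht]
\caption{Maximal primitive morphisms of degree $q > p$ in finite height, not of abelian type} \label{table:main}
\begin{tabular}{lllll}
\toprule
$q$ & $h$ & $r$ & $\Sing(X)$ & $\Sing(Y)$ \\
\midrule
$4$ & $1$ & $1$ & $4A_3$ & $4A_3$ \\
$4$ & $2$ & $1$ & $2D_6^1$ & $4A_3$ \\
$4$ & $3$ & $1$ & $D_{12}^2$ & $4A_3$ \\
\midrule
$8$ & $1$ & $1$ & $2A_7 + 2A_1$ & $2A_7 + 2A_1$ \\
$8$ & $1$ & $1$ & $A_7 + A_1 + 2D_4^1$ & $A_7 + A_1 + 2D_4^1$ \\
$8$ & $2$ & $1$ & $2D_7^1$ & $2A_7$ \\
$8$ & $3$ & $1$ & $D_{14}^3$ & $2A_7$ \\
\midrule
$16$ & $1$ & $1$ & $A_{15} + A_3$ & $A_{15} + A_3$ \\
$16$ & $3$ & $1$ & $D_{15}^3$ & $A_{15}$ \\
\midrule
$9$ & $1$ & $1$ & $2A_8$ & $2A_8$ \\
$9$ & $2$ & $1$ & $2E_8^1$ & $2A_8$ \\
$9$ & $1$ & $2$ & $A_8 + 8A_1$ & $A_8 + 8A_1$ \\
$9$ & $2$ & $2$ & $E_8^1 + 8A_1$ & $A_8 + 8A_1$ \\
\bottomrule
\end{tabular}
\end{table}

\section{RDP K3 surfaces with trivial tangent sheaf} \label{sec:inner}

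In this section $Z$ is an RDP K3 surface of finite height $h$ with $T_Z \cong \cO_Z^{\oplus 2}$.
Let $\fg = H^0(Z, T_Z)$.
The \emph{stabilizer} $\fg_z$ of a point $z$ is the restricted Lie subalgebra of derivations fixing $z$.
For a $p$-closed line $\ell \subset \fg$, the quotient $Z/\ell$ is an RDP K3 surface by Lemma \ref{lem:finiteheight}.
We call $Z$ \emph{inner} if $\fg$ contains a multiplicative line.

We fix a partial resolution $Z^\circ \to Z$ that is maximal among those with trivial tangent sheaf.
It has the same Lie algebra $\fg$.

\subsection{The Lie algebra and the singularities of $Z^\circ$}

\begin{lem} \label{lem:g}
\ \begin{enumerate}
\item We have $\fg_z \neq 0$ if and only if $z$ is singular.
If $\fg_z = \fg$, then $p = 2$ and $z$ is not of type $A$.
On $Z^\circ$, the stabilizer of every singular point is a line.
\item If $\fg$ has two distinct $p$-closed lines, or if $Z$ has a point $A_{mp-1}$, then $Z$ is inner.
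\item If $Z$ is inner, then $\fg$ is the Lie algebra of $\mu_p \times \mu_p$ if $h = 1$, and of $\mu_p \times \alpha_p$ if $h \geq 2$.
The dual of $Z \to Z/\ell$ is the quotient by $\fg/\ell$.
\end{enumerate}
\end{lem}

Thus an inner surface has $p+1$ $p$-closed lines if $h = 1$, all multiplicative.
If $h \geq 2$ it has two, one of each type.

\begin{proof}
(1) At a smooth point $\fg$ maps isomorphically onto the tangent space.
If $\fg_z = 0$, then the group scheme of height one with Lie algebra $\fg$ acts freely near $z$.
Its quotient map is the Frobenius, which is therefore flat at $z$. So $z$ is smooth.

If $\fg_z = \fg$, then $\fg$ extends to the blow-up at $z$,
and it trivializes the tangent sheaf there as in the proof of Lemma \ref{lem:tau}.
So this does not happen on $Z^\circ$.
Moreover $\fg$ preserves the ideal of the exceptional conic,
hence is tangent to every component of multiplicity prime to $p$.
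There can be no such component. So the conic is a double line and $p = 2$.

(2) Let $D_1, D_2$ be a basis of $\fg$. The $2$-form is dual to $D_1 \wedge D_2$,
so Theorem \ref{thm:degp}(1) shows that $\ad D$ has trace zero for every $p$-closed $D \in \fg$.
If $D_1$ and $D_2$ are both additive, it follows that $\fg$ is abelian and that all lines are additive.
A general line then has no fixed point on $Z^\circ$, by (1). This contradicts Theorem \ref{thm:degp}(1).

If $z$ is a point $A_{mp-1}$, some $D \in \fg$ is congruent to $\delta_1$ modulo $\fm_z T_Z$.
It spans $\fg_z$ and is not nilpotent on $\fm_z/\fm_z^2$. So $\fg_z$ is multiplicative.

(3) If $D$ is multiplicative, then $\ad D$ is diagonalizable, kills $D$, and has trace zero. So $\fg$ is abelian.
The $p$-th power map is then semilinear and not nilpotent, which leaves the two stated algebras.
The algebra $\fg/\ell$ acts on $Z/\ell$ with quotient $Z^{(p)}$.
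The assertion on $h$ follows from Theorem \ref{thm:degp}(3).
\end{proof}

\begin{prop} \label{prop:circ}
If $Z$ is inner, then $(p, h, \Sing(Z^\circ))$ is one of
\begin{gather*}
(2, 1, 12A_1), \quad (2, 2, 4A_1 + 2D_4), \quad (2, 3, 4A_1 + D_8), \\
(3, 1, 8A_2), \quad (3, 2, 2A_2 + 2E_6).
\end{gather*}
Each multiplicative line is the stabilizer of exactly $24/(p(p+1))$ points, all of type $A_{p-1}$.
The singular points of $Z^\circ/\ell$ are the images of the points with stabilizer $\ell$,
and these change type as follows:
\[
A_{p-1} \mapsto A_{p^2-1}, \qquad D_4 \mapsto D_6, \qquad D_8 \mapsto D_{12}, \qquad E_6 \mapsto E_8 .
\]
\end{prop}
\begin{proof}
We may assume $Z = Z^\circ$. Let $z$ be singular and let $\ell \neq \fg_z$ be a $p$-closed line.
The image of $z$ in $Z/\ell$ is smooth.
Otherwise Theorem \ref{thm:local}(2) would give a further partial resolution with $\tau = 24$,
which has trivial tangent sheaf by Lemma \ref{lem:tau}.
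So $z$ is unchanged in the maximal model of $Z \to Z/\ell$, whose dual is the quotient by $\fg/\ell \cong \fg_z$.
By Theorem \ref{thm:degp}(3), $z$ is of type $A_{p-1}$ if and only if $\fg_z$ is multiplicative.

Let $\ell$ be multiplicative.
By Lemma \ref{lem:A}, each point with stabilizer $\ell$ has image $A_{p^2-1}$
and accounts for $p$ of the $24/(p+1)$ fixed points of the maximal model.
So $p(p+1)$ divides $24$, and $p \leq 3$. This settles the case $h = 1$.

Let $h \geq 2$. The remaining points are the singular points of the source of this maximal model.
They form the configuration $\Sigma$ in Theorem \ref{thm:degp}(3) with $\varepsilon = h-1$.
Let $W$ be the quotient of $Z$ by the additive line.
It is singular only at the points of $\Sigma$, and its total index is that of $Z$, namely $12$ for $p = 2$ and $16$ for $p = 3$.
By the height formula, the target of the maximal model of $Z \to W$ also has singularities of type $\Sigma$.
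So exactly one fixed point of this model lies above each point $z$ of $\Sigma$,
and the diagram of $W$ at $z$ contains a copy of the diagram of $Z$ at $z$.

No connected Dynkin diagram of rank $12$ contains $E_8$, so $\Sigma \neq E_8$.
In the same way, $\Sigma = D_8$ gives $D_{12}$, and $\Sigma = 2E_6$ gives $2E_8$.

Suppose $\Sigma = 2D_4$. The blow-up of each $D_4$ has three points $A_1$.
At most one of them is fixed, and the others remain on the source of the maximal model.
That source has $8A_1$, four of which are already on $Z$. So exactly two remain above each $D_4$.
The image therefore has index $4 - 2 + 4 = 6$ and contains $D_4$.
Its class group has no $3$-torsion, so it is $D_6$ and not $E_6$.
\end{proof}

\subsection{Local structure in characteristic $2$}

The pairs of singularities in the next proposition all appear in the local classification of \cite{Mat22b}.
We need to know in addition which line produces which pair, and how the exceptional curves correspond.

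\begin{prop} \label{prop:two}
Let $Z$ be inner, $p = 2$, and $c = 2^{h+1}$. Each singular point $z$ is of one of the following kinds.
\begin{itemize}
\item[(A)] $A_{w-1}$, with $w \geq 2$ even.
\item[(D)] $D_{c+w}$, with $w$ even, $w \geq 0$ if $h = 1$, and $w \geq -c/2$ if $h \geq 2$.
\item[(E)] $D_5$ or $E_7$, with $h = 2$.
\end{itemize}

In cases {\rm (A)} and {\rm (D)} we call $w = w(z)$ the \emph{width}.
The curves extracted on $Z^\circ$ are the $e_i$ with $i$ even, where $i \leq w + c/2$ in case {\rm (D)}.
There is a multiplicative line $\ell(z)$ with the following properties.
\begin{enumerate}
\item On $Z/\ell(z)$ the point becomes $A_{2w-1}$, resp.\ $D_{c+2w}$, and each extracted $e_i$ becomes $e_{2i}$.
\item On the quotient by any other $p$-closed line it becomes $A_{w/2-1}$, resp.\ $D_{c+w/2}$, and each extracted $e_i$ becomes $e_{i/2}$.
\end{enumerate}

In case {\rm (E)}, the multiplicative quotient moves the type one place to the right in the sequence $E_8, E_7, D_5, A_1$,
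and the additive quotient moves it one place to the left.
The ends of the arms of length $2$ in the first three diagrams and the curve of $A_1$ correspond to each other.
\end{prop}
\begin{proof}
Call the exceptional curves of $Z^\circ \to Z$ \emph{white}, and the points $A_1$ of $Z^\circ$ \emph{nodes}.
For each $p$-closed line $\ell$, the partial resolution $Z^\circ/\ell \to Z/\ell$ extracts the images $C_\ell$ of the white curves $C$.
Since $C_\ell$ pulls back to $C$ or $2C$,
\begin{equation} \label{eq:self}
C_\ell^2 \in \{ C^2/2, \, 2C^2 \}.
\end{equation}
The self-intersection of an extracted curve is $-2$ plus a contribution from each singular point on it.
This contribution is the diagonal entry of the inverse Cartan matrix at the adjacent vertex.
It is $1/2$ for $A_1$. For $A_3$ it is $3/4$ at the ends and $1$ in the middle.
For $D_N$ it is $i$ at $e_i$ ($i \leq N-2$) and $N/4$ at $e_{N-1}, e_N$.

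\emph{Step 1. Every white curve $C$ is one of the following.}
\begin{itemize}
\item A \emph{link}: it passes through two nodes with the same stabilizer and no other singular point, and $C^2 = -1$.
\item A \emph{joint}: it passes through three nodes with distinct stabilizers ($h = 1$),
or through one node and a point $D_{c/2}$ ($h \geq 2$), and $C^2 = -1/2$.
\item A \emph{stub}: $h = 2$, its only singular point is a $D_4$, and $C^2 = -1$.
\end{itemize}
Suppose first that all singular points on $C$ are nodes. There are at most three.
If $C$ is not a joint, some $p$-closed line $\ell$ fixes none of them.
Then $C_\ell^2 = -2$, so $C^2 = -1$ and there are two nodes.
If their stabilizers differed, either stabilizer would give $C_\ell^2 \in \{-5/4, -1\}$, contradicting \eqref{eq:self}.

Suppose that $C$ passes through a point $D_{c/2}$. This point contains the only branch vertex of the diagram of $z$.
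So it contributes $1$, and $C$ passes through at most one node.
If there is no node, then by \eqref{eq:self} the point $D_{3c/4}$ of the additive quotient contributes $3/2$.
Hence $h = 2$, and the image of $C$ is adjacent to $e_5$ or $e_6$ of $D_6$.

\emph{Step 2. The diagram of $z$.}
A node is not a branch vertex, since three links through it would give $\tilde E_6$.
A link has no white neighbor, since this would give two branch vertices.
So if there is no joint and no point $D_{c/2}$ above $z$,
the diagram is an alternating chain of nodes and links that begins and ends with a node. This is case (A).

If $h = 1$ and there is a joint, the three arms are such chains and have odd lengths.
Two of the lengths must be $1$, and we are in case (D).

If there is a point $D_{c/2}$, each of its ends carries nothing, a stub,
or a joint followed by such a chain.
Without stubs we are in case (D). With stubs the diagram is $D_5$, $E_6$, or $E_7$.
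For $E_6$, the additive quotient would have a point of index $8$ containing $D_6$, whose class group has no $3$-torsion.
So $E_6$ does not occur.

\emph{Step 3. The quotients.}
In case (A), $\fg_z$ is a line, equal to the stabilizer of the nodes above $z$.
Put $\ell(z) = \fg_z$ and apply Lemma \ref{lem:A} and Theorem \ref{thm:local}.

In case (D), put $2j = w + c/2$. The case $j = 0$ is in Proposition \ref{prop:circ}.
Otherwise $e_1, e_3, \dots, e_{2j-1}$ are nodes with a common stabilizer $\ell(z)$,
they are joined by links, and $e_{2j}$ is the joint.
On $Z^\circ/\ell(z)$ these nodes become $A_3$, and the other points above $z$ become smooth.
By \eqref{eq:self}, the links are adjacent to ends of the $A_3$'s, and the joint is adjacent to the middle of the last one.
As there is only one branch vertex, the diagram is $D_{4j} = D_{c+2w}$ with the stated numbering.

For any other line these $j$ nodes become smooth.
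One singular point is left, lying on the joint, and it is $D_{3c/4}$, where $D_3 = A_3$.
By \eqref{eq:self} it contributes $1$. So the diagram is $D_{j + 3c/4} = D_{c + w/2}$, again with the stated numbering.

In case (E), the stub is the end of the arm of length $2$.
For $E_7$ the other white curve is a joint, which behaves as above.
The stub is attached to $e_5$ or $e_6$ of $D_6$ on the additive quotient.
On the multiplicative quotient it lies in the smooth locus, and meets the joint if there is one.
This gives the stated types.
\end{proof}

Suppose there is no point of kind (E), and let $d$ be the number of points of kind (D).
Each multiplicative line stabilizes four nodes. Counting them gives
\begin{align}
\sum_{\ell(z) = \ell} w(z) &= 8 - 2d \quad \text{for each $p$-closed $\ell$} && (h = 1), \label{eq:count1} \\
\sum_{z} w(z) &= 0, \qquad d = 16/c && (h \geq 2). \label{eq:count2}
\end{align}

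\begin{lem} \label{lem:kummer}
Let $Z$ be inner and $p = 2$. If every singular point is of kind {\rm (D)} and has width $0$,
then $Z$ has a double covering by an abelian surface that is \'etale in codimension one.
\end{lem}
\begin{proof}
By the counts above and Theorem \ref{thm:coindex}, $\Sing(Z)$ is $4D_4^1$, $2D_8^2$, or $D_{16}^4$ for $h = 1,2,3$.
The last case contradicts $\rho(\tilde Z) \leq 22 - 2h$.
In the other cases each local fundamental group is $\bZ/2\bZ$, with smooth covering \cite{Art77}.
Consider the exact sequence
\[
H^1(Z^{\mathrm{sm}}, \bZ/2\bZ) \to \bigoplus_z H^2_z(Z, \bZ/2\bZ) \to H^2(Z, \bZ/2\bZ) = H^2(Z, \cO_Z)^{F = 1}.
\]
The last group is zero if $h = 2$, and has order $2$ if $h = 1$.
For $D_4^1$ the class of the local covering generates the socle of $H^2_z(\cO_Z)$ \cite[Section 6.2]{Mat23a},
and the socle maps isomorphically onto $H^2(Z, \cO_Z)$ by Serre duality.
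So for $h = 1$ the four local classes have the same image.

In both cases the sum of all local classes maps to zero.
It comes from a double covering $A \to Z$, \'etale over $Z^{\mathrm{sm}}$, with $A$ smooth.
Then $T_A$ is trivial and $b_2(A) \geq b_2(Z) = 6$. So $A$ is an abelian surface.
\end{proof}

\section{Morphisms between RDP K3 surfaces of finite height} \label{sec:finite}

We prove Theorems \ref{thm:main}(1) and \ref{thm:table}, apart from the existence statements.
By Lemma \ref{lem:abelian}(2) we may assume that $\pi$ is maximal.

\subsection{Reduction to inner surfaces}

By \eqref{eq:formula} and Lemma \ref{lem:finiteheight}, $\pi$ is transversal and all $X_i$ are RDP K3 surfaces.
Hence all $F_i$ and $G_i$ are killed by $p-1$, and they have the same order $r$ by \eqref{eq:dual}.
By Lemmas \ref{lem:abelian}(3) and \ref{lem:finiteheight}, the $\bar X_i$ are RDP K3 surfaces.
Each step of $\bar\pi$ is a $\mu_p$- or $\alpha_p$-quotient, so all $\bar X_i$ have height $h$, and $p \leq 7$.
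This settles the case $n = 1$.

Let $n \geq 2$. For $0 < i < n$ we have $T_{\bar X_i} = \bar\cF_i \oplus \bar\cG_i$ with both summands trivial.
The lines $\ell_i^+ = H^0(\bar\cF_i)$ and $\ell_i^- = H^0(\bar\cG_i)$ are $p$-closed.
So $\bar X_i$ is inner, and $p \leq 3$.

After passing to the dual, we may assume that $\ell_1^+$ is multiplicative.
By Lemma \ref{lem:g}(3), the lines $\ell_i^-$ all have the same type, all $\ell_i^+$ are multiplicative,
and $\bar\pi_0$ is a $\mu_p$-quotient as well.

The morphism $\bar\pi$ is maximal. Indeed, the tame group $\bZ/r\bZ$ acts symplectically on its maximal model.
The quotients are partial resolutions of $X$ and $Y$, and the curves they extract are common for $\pi$.

If $n = 2$, the curves extracted on $\bar X_1^\circ$ are common for $\bar\pi$. So $\bar X_1 = \bar X_1^\circ$.
Proposition \ref{prop:circ} then shows that $\bar\pi$ is as in a row with $q \in \{4,9\}$ and $r = 1$.
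Here and below the coindices come from Theorem \ref{thm:coindex}.

Note that a smooth point of an inner surface remains smooth on its quotients.
So a point is either smooth on all $\bar X_i$, or singular on every $\bar X_i$ with $0 < i < n$.

\subsection{Characteristic $3$}

Let $z \in \bar X_{n-1}$ be a fixed point of $\ell_{n-1}^+$.
It is not fixed by $\ell_{n-1}^-$, by Lemma \ref{lem:g}(1).
The source of the maximal model of the quotient by $\ell_{n-1}^-$ has only points $A_2$.
So $z$ is of type $A_{3m-1}$ by Theorem \ref{thm:local}, and $3m \leq 6$ by Lemma \ref{lem:A} and Theorem \ref{thm:degp}.
On $\bar X_{n-2}$ the point is therefore smooth or $A_1$.

If $n \geq 3$, then $\bar X_{n-2}$ is inner and singular at $z$, and some $p$-closed line does not fix $z$.
By Theorem \ref{thm:local}(1), $z$ is not $A_1$ there. This is a contradiction, so $n = 2$.

It remains to treat $r = 2$. Each of $\bar X$ and $\bar Y$ has $2A_8$ or $2E_8$.
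The covering involution is symplectic.
On the resolution it has exactly eight fixed points, and it acts by $-1$ on their tangent spaces \cite[Theorem 3.3]{DK}.
It cannot preserve an $E_8$, since it would fix the branch curve pointwise.
It cannot preserve each curve of an $A_8$, since it would have nine fixed points.
It cannot reverse an $A_8$, since it would exchange two tangent directions at a fixed point.
So it exchanges the two singular points, which gives the rows with $r = 2$.

\subsection{Characteristic $2$} \label{subsec:two}

Here $r = 1$, and we may assume $n \geq 3$.
Let $z$ be a singular point of the inner surfaces $X_1, \dots, X_{n-1}$.

If $z$ is of kind (E) on one of them, then its types along the chain are consecutive terms of $E_8, E_7, D_5, A_1$.
Indeed, $E_8$ does not occur on an inner surface, and an $A_1$ on an inner surface does not become $D_5$.
Proposition \ref{prop:two} then gives a common divisor, contrary to maximality.

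So $z$ is $A_{w_i - 1}$ on every $X_i$, or $D_{c + w_i}$ on every $X_i$, for integers $w_0, \dots, w_n$.
If $h \geq 2$, then $w_i = 2^i w_0$.
If $h = 1$, the sequence first doubles and then halves, either part possibly being empty,
because $\ell(z)$ cannot equal both $\ell_i^+$ and $\ell_i^-$.

In case (A), if $m = \min_i w_i \geq 2$, the curves $e_{w_i/m}$ correspond to each other.
In case (D), if $w_i > 0$, the curves $e_{w_i}$ correspond to each other.
Maximality therefore gives
\begin{equation} \label{eq:max}
\min_i w_i = 1 \ \text{ in case (A)}, \qquad w_i \leq 0 \ \text{ in case (D)}.
\end{equation}
By Lemmas \ref{lem:kummer} and \ref{lem:abelian}(1), some point has nonzero width.

\emph{Suppose $h = 1$.} The $d$ points of kind (D) are $D_4$ on every $X_i$, and $d < 4$ by \eqref{eq:count1}.
A point of kind (A) with $\ell(z) = \ell_{n-1}^+$ on $X_{n-1}$ has widths $1, 2, \dots, 2^n$.
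By \eqref{eq:count1} the number of such points is $N = (8 - 2d)/2^{n-1}$. Hence
\[
(n, d, N) = (3,0,2), \ (3,2,1), \ \text{or} \ (4,0,1).
\]
Any other point of kind (A) that is singular on $Y$ has its largest width at an index $i$ with $n/2 < i < n$, that is, $i = n-1$.
These are the points of kind (A) for which $\ell(z)$ is the third line on $X_{n-1}$.
Their widths are $1, 2, \dots, 2^{n-1}, 2^{n-2}$, and there are again $N$ of them. So
\[
\Sing(Y) = N (A_{q-1} + A_{q/4-1}) + d D_4 .
\]
By duality $\Sing(X)$ is the same.

\emph{Suppose $h \in \{2,3\}$.} By \eqref{eq:count2}, some point of kind (D) has $w_0 < 0$.
Then $2^{n-1} \leq -w_{n-1} \leq c/2 = 2^h$, so $n \leq h+1$.

Now take any point of kind (D). For $0 < i < n$ the integer $w_i + 2^h$ is divisible by $2^i$ and is at least $w_{n-1} + 2^h$.
If $w_{n-1} + 2^h > 0$, then $e_{2^i}$ is extracted on $X_i^\circ$ for all such $i$.
These curves correspond to each other and give a common divisor.
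Hence $w_{n-1} = -2^h$, that is, $w_0 = -c/q$ and $w_n = -c$.
The points of kind (A) have $w_0 = 1$, and there are $16/q$ of them by \eqref{eq:count2}. So
\[
\Sing(X) = \tfrac{16}{c} D_{c - c/q}, \qquad \Sing(Y) = \tfrac{16}{q} A_{q-1}.
\]
This gives the remaining rows of Table \ref{table:main}. \qed

\subsection{Arbitrary finite morphisms}

\begin{prop} \label{prop:finite}
Let $f \colon X \to Y$ be a finite morphism between RDP K3 surfaces, with $Y$ of finite height.
Then $f$ is the composite of a power of the Frobenius,
a primitive morphism between RDP K3 surfaces of finite height,
and a morphism that is \'etale in codimension one.
\end{prop}
\begin{proof}
Comparing $b_2 - \rho$ shows that $X$ has finite height.
We may assume $k(Y) \not\subset k(X)^p$.
Let $W$ be the normalization of $Y$ in the separable closure of $k(Y)$ in $k(X)$.
Then $\pi \colon X \to W$ is primitive, and $K_W$ is the class of the ramification divisor of $W \to Y$.
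By Lemma \ref{lem:finiteheight}(1) it suffices to show that $K_W$ has degree zero.
This is clear if $\deg \pi = 1$, so assume $\deg \pi > 1$. We use a polarization pulled back from $Y$.

The sheaf $\Omega^1_Y \cong T_Y$ is semistable, and so are its Frobenius pullbacks, by the argument of \cite{MR}.
Indeed, let $L$ destabilize the first unstable pullback.
The canonical connection does not preserve $L$, so it gives a nonzero map $L^{\otimes 2} \to \Omega^1_Y$, which is impossible.
Separable pullbacks preserve semistability. So $f^* \Omega^1_Y$ is semistable of degree zero.

The nonzero map $f^* \Omega^1_Y \to \cF_0^\perp \cong \cF_0$ vanishes along each $\Delta_j$, and $\deg F_0 \leq 0$.
Hence $\deg F_0 = 0$ and all $\Delta_j$ are zero. Now apply \eqref{eq:formula} to $\pi$.
\end{proof}

\section{Bound of $p$ in the supersingular case} \label{sec:ss}

We prove the restrictions in Theorem \ref{thm:main}(2).
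If $n = 1$, then $X$ has finite height by Lemma \ref{lem:abelian}(3) and Theorem \ref{thm:degp}(3).
So $n \geq 2$, and it remains to treat $p \geq 11$, which we assume in this section.
Call the points $A_{mp-1}$ \emph{wild}, and let $s(X)$ be their number.
Since the total index is at most $21$, we have $m \leq 2$.

\begin{lem} \label{lem:wild}
On an RDP K3 surface $X$, a derivation that fixes all wild points is zero. Hence $h^0(T_X) \leq s(X)$.
\end{lem}
\begin{proof}
These derivations form a restricted Lie algebra. If it is nonzero, it contains a nonzero $p$-closed element $D$.
By Theorem \ref{thm:local}(1), $D$ fixes every RDP that is not wild.
So it extends to the resolution of the points of type $A$, by Lemma \ref{lem:A}.
It also extends to the resolution of the other points, since their successive blow-ups have no wild point.
But $\tilde X$ has no nonzero derivation \cite{RS}.
Finally, the basis $\delta_1, \delta_2$ shows that fixing a wild point is one linear condition.
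\end{proof}

\begin{lem} \label{lem:nontransversal}
The morphism $\pi$ is not transversal.
\end{lem}
\begin{proof}
Otherwise $\bar X$ is an RDP K3 surface, and a generator of $\bar\cF_0$ fails to fix some wild point.
There $\bar X_1$ is formally $xy = t^m$ with $t = z^p$, and $\bar\cG_1$ is generated by $\delta = x\partial_x - y\partial_y$.
Since $T_{\bar X_1} = \bar\cF_1 \oplus \bar\cG_1$, there is a $1$-form $\theta$ on the punctured spectrum with $\theta(\delta) = 1$.
As $p \nmid m$, both $\theta$ and $\delta$ lift to $k[[u,v]]$, where $(x,y,t) = (u^m, v^m, uv)$.
The lift of $\delta$ vanishes at the origin, a contradiction.
\end{proof}

Thus $K_{X_1}$ is not pseudo-effective.
The minimal model program \cite[Theorem 1.1]{Tan} contracts $X_1$ to a Mori fiber space.
The contracted curves give negative definite configurations on $\tilde X$ and $\tilde Y$, necessarily of $(-2)$-curves.
Contracting them on $X$ and $Y$ gives a primitive morphism of the same degree between RDP K3 surfaces.
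It is still not transversal, since a Mori fiber space has $K \not\equiv 0$. We replace $\pi$ with it.

The Rudakov--Shafarevich formula for $\pi'_0$ gives $K_{X_1} \sim (p-1) G_1$.
If $X_1$ were a Mori fiber space over a curve, a general fiber would lie in the smooth locus and have canonical degree $-2$.
Then $p - 1$ would divide $2$. So $\rho(X_1) = 1$.
Therefore $X$ and $Y$ have total index $21$, and $F_0$ is ample.
Applying \eqref{eq:formula} to the dual shows that $G_n$ is ample too.

By Lemma \ref{lem:tau} we have $h^0(T_X) \geq 1$. So $s(X) \geq 1$, and likewise $s(Y) \geq 1$.
In particular $p \leq 19$, a bound that Shimada \cite{Shim} proved for all RDP K3 surfaces of total index $21$.

\begin{lem} \label{lem:RR}
If $s(X) = 1$, then the wild point is $A_{10}$ or $A_{12}$. The same holds for $Y$.
\end{lem}
\begin{proof}
Let $D \neq 0$ be a derivation on $X$. It is a section of $\cF_0$, because $T_X/\cF_0$ has negative degree.
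Its divisor of zeros $E \sim F_0$ is ample.
By Lemma \ref{lem:wild}, $E$ avoids the wild point and $h^0(E) = 1$.
So every divisor $\tilde E$ on $\tilde X$ with image $E$ has $h^0(\tilde E) \leq 1$ and $h^2(\tilde E) = 0$.
Riemann--Roch gives $\tilde E^2 \leq -2$.

Let $R_y$ be the root lattice of a singular point $y$.
Then $\tilde E$ is the pullback of $E$ plus $\sum_y \lambda_y$,
where $\lambda_y$ is an arbitrary vector in a fixed coset of $R_y$ in $R_y^\vee$.
The coset is trivial at the wild point.
Let $\nu(y)$ be the maximum, over all cosets, of the minimum of $-\lambda^2$ on the coset.
Since $E^2 > 0$, the sum of $\nu(y)$ over the points that are not wild exceeds $2$. We have
\[
\begin{array}{l|ccccccc}
y & A_1 & A_2 & A_3 & A_4 & A_5 & D_4 & D_5 \\ \hline
\nu(y) & 1/2 & 2/3 & 1 & 6/5 & 3/2 & 1 & 5/4
\end{array}
\]
If the wild point is $A_{16}$, $A_{18}$, or $A_{21}$, the other points have total index at most $5$.
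The inequality then leaves only $A_{16} + 5A_1$ and $A_{16} + A_2 + 3A_1$.

The lattice $\Pic(\tilde X)$ has odd discriminant, and $R = \bigoplus R_y$ has corank one in it.
So the discriminant group of the saturation of $R$ has cyclic $2$-part.
In both remaining cases, half the sum of some nonempty set of the curves $A_1$ therefore lies in $\Pic(\tilde X)$.
Since the lattice is even, this set has four elements. The half-sum then has square $-2$, so it or its negative is effective.
This is impossible.
\end{proof}

If $p \geq 13$, then $s(X) = s(Y) = 1$, and the lemma gives $p = 13$.

It remains to show that $n$ is even.
Let $H$ be an ample Cartier divisor on $Y$, and let $R_X, R_Y$ be the root lattices of the two surfaces.
The Picard lattices have discriminants of the form $-p^{2\sigma}$.
So $H^2 \lvert \disc R_Y \rvert$ and $q H^2 \lvert \disc R_X \rvert$ are squares. Taking $p$-adic valuations gives
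\[
n \equiv s(X) + s(Y) \pmod 2 .
\]
If $n$ is odd, then $p = 11$, and after passing to the dual we have $s(X) = 1$ and $\Sing(Y) = 2A_{10} + A_1$.
By Lemma \ref{lem:RR} the wild point of $X$ is $A_{10}$, so its other points have total index $11$.
Comparing the prime-to-$p$ parts of the local class groups, these consist of one $A_1$ or $E_7$ and some copies of $E_8$.
Their total index is then $\pm 1$ modulo $8$, a contradiction. \qed

\section{Examples} \label{sec:examples}

\subsection{Morphisms of abelian type}

Let $E, E'$ be elliptic curves with $E$ ordinary.
The isogeny $E \times E' \to E^{(q)} \times E'$ induces a primitive morphism of degree $q$ between the quotients by $\pm 1$.
These are RDP K3 surfaces.
For $p = 2$ and $E'$ supersingular they have singularities $2D_8^2$ and height $2$ (see \cite{Kat} and Theorem \ref{thm:coindex}).

\subsection{Morphisms in finite height}

The maximal $\mu_p$-quotients of \cite[Section 10.4]{Mat23a} give $q = 2,3,5,7$.
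They have points $A_{p-1}$, so they are not of abelian type.

For $n \geq 2$ we use the following procedure.
An RDP K3 surface of finite height with $\tau = 24$ and a point $A_{mp-1}$ is inner, by Lemmas \ref{lem:tau} and \ref{lem:g}(2).
It has at least two $p$-closed lines. So it is the middle of a primitive chain of length $2$,
and any primitive chain of quotients that ends at it can be prolonged by one step.
If a member of the resulting chain has a point $A_{p^e-1}$,
then the maximal model is not of abelian type, by Lemma \ref{lem:abelian}.
It therefore belongs to a row of Table \ref{table:main}.

\begin{example}[$p = 2$, $h = 1$, $q = 4, 8, 16$]
The quartic $(x+y+z+w)^4 = xyzw$ has $6A_3$, at the points where two coordinates vanish.
It has height $1$, since the coefficient of $xyzw$ is nonzero. So it is inner.
By \eqref{eq:count1}, each of its three quotients has $2A_7 + 4A_1$ and is again inner.
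This gives a primitive chain of length $4$.
The chain and its subchains realize the three rows with $p = 2$, $h = 1$ and only points of type $A$.
\end{example}

\begin{example}[$p = 2$, $h = 2$, $q = 4, 8$]
Take the morphism of abelian type above with $2D_8^2$.
For $n \leq 3$ the curves $e_{2^i}$ on $X_i$ correspond to each other, by Proposition \ref{prop:two}.
So the morphism is not maximal, and its maximal model is not of abelian type by Lemma \ref{lem:abelian}(2).
This realizes the two rows with $p = 2$ and $h = 2$.
\end{example}

The next two examples use two standard facts.
An even hyperbolic lattice of rank at least $3$ and prime discriminant is determined by its rank and discriminant \cite[Corollary 1.13.3]{Nik}.
If $M$ is a primitive negative definite sublattice of the Picard lattice of a K3 surface,
then the surface contracts to an RDP K3 surface whose singularities are given by the roots of $M$.
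For the latter, move a general positive class in $M^\perp$ into the nef cone by reflections.

We write $[i]$ for the classes in $A_N^\vee/A_N$. The nonzero classes in $D_8^\vee/D_8$ are
$v, s, s'$, of minimal norms $1, 2, 2$.

\begin{example}[$p = 2$, $h = 3$, $q = 4, 8, 16$]
The elliptic K3 surface $y^2 + xy = x^3 + t^7$ has a fiber $\mathrm I_7$ at $t = 0$,
and its Weierstrass model has $E_8^2$ at $t = \infty$.
So it has height $3$, and its Picard lattice is $U \oplus E_8 \oplus A_6$.

Enlarge $A_7 \oplus D_8 \oplus \bZ H$, where $H^2 = 56$, by the classes $([4], s)$ and $([1], v) + 3H/8$.
The result is even, of rank $16$ and discriminant $7$ up to sign. So it is isomorphic to this Picard lattice.
The complement of $H$ is generated by $A_7 \oplus D_8$ and $([4], s)$, and the latter coset has minimal norm $4$.
We obtain an RDP K3 surface with $A_7 + D_8^0$, which is inner.

Taking the additive quotient twice gives $A_3 + D_{12}^2$ and $A_1 + D_{14}^3$. Both have $\tau = 24$, so both are inner.
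We obtain a primitive chain with singularities
\[
D_{15}^3, \quad D_{14}^3 + A_1, \quad D_{12}^2 + A_3, \quad D_8^0 + A_7, \quad A_{15}.
\]
The chain and its subchains realize the three rows with $h = 3$.
\end{example}

\begin{example}[$p = 2$, $h = 1$, $q = 8$, with $2D_4^1$]
The Weierstrass model $y^2 + txy = x^3 + t^5 (t+1)^2$ has $2E_8^4 + A_1$.
So it has height $1$, and the Picard lattice of its resolution contains $U \oplus E_8^{\oplus 2} \oplus A_1$ primitively.
This lattice is isomorphic to the enlargement of $D_8^{\oplus 2} \oplus A_1^{\oplus 2} \oplus \bZ H$, where $H^2 = 2$, by
\[
(s, s, 0, 0), \qquad (v, s', [1], [1]), \qquad (s, 0, [1], 0) + H/2 .
\]
The three nonzero cosets orthogonal to $H$ have minimal norm $4$.
We obtain an inner surface with $2D_8^3 + 2A_1$.

By \eqref{eq:count1}, the two points $A_1$ have the same line, and it is not the line of either $D_8$.
The quotient by it has $2D_6^2 + 2A_3$ and is inner. This gives a primitive chain of length $3$.
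Extracting the common divisor $e_{w_i}$ at both points of kind (D) turns each into $A_{w_i-1} + D_4$.
The total index is then $16$.
Both rows with $(q,h) = (8,1)$ have total index $16$, so this is the maximal model, and it has $2D_4^1$.
\end{example}

For $p = 3$ it suffices to give, for $h = 1$ and $h = 2$,
an inner surface with a point $A_2$ and a symplectic involution $g$ acting by $-1$ on $\fg$.
A chain of length $2$ through it realizes the row with $r = 1$.
The involution acts on this chain, and the quotient chain realizes the row with $r = 2$.

\begin{example}[$p = 3$, $h = 1$]
In $\bP^4$ consider
\[
uv = yz + x^2, \qquad (x + y + z + u + v)^3 = xuv .
\]
The singular points are two points on each of the planes $u = v = 0$, $x = u = 0$, $x = v = 0$, and $y = z = 0$.
All are $A_2$. For the last two, write the cubic as $(y+z+u+v)^3 = xyz$.
The height is $1$, since $(xyzuv)^2$ has coefficient $1$ in the square of the product of the two equations.
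The derivations $u\partial_u - v\partial_v$ and $y\partial_y - z\partial_z$ form a basis of $\fg$.
Let $g$ exchange $u$ with $v$ and $y$ with $z$.
\end{example}

\begin{example}[$p = 3$, $h = 2$]
The Weierstrass model $y^2 = x^3 + t^4 x + t^5 + t^7$ has points $E_8$ at $t = 0, \infty$.
The Tjurina ideal at the origin is $(y, x^3, t^3 x, t^4)$, of colength $10$. So the points are $E_8^1$ and the height is $2$.
The symplectic involution $g(t,x,y) = (1/t, x/t^4, -y/t^6)$ exchanges the two fibers $\mathrm{II}^*$.
Contracting $E_6 + A_2$ in each of them gives an inner surface with $2E_6^0 + 2A_2$.
The fixed points of $g$ are smooth, so $g$ acts by $-1$ on $\fg$.
\end{example}

This completes the proofs of Theorems \ref{thm:main}(1) and \ref{thm:table}.

\subsection{Morphisms between supersingular surfaces}

The morphisms below are not transversal.
Hence they are not of abelian type, and the surfaces are supersingular.

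Let $S, S'$ be toric surfaces, and let $X \to S$ and $X' \to S'$ be coverings $w^p = f$ and $w^p = f'$ by RDP K3 surfaces.
Regard $f$ and $f'$ as Laurent polynomials, and assume that each has two exponent vectors that are independent modulo $p$.
Then the differentials of the translates of $f$ by the torus span $\Omega^1_{k(S)}$, and similarly for $f'$.

Let $\varphi \colon S \to S'$ be primitive of degree $p^m$, where $m \geq 0$.
After translating $f'$ and then $f$, we have $df \wedge d(\varphi^* f') \neq 0$.
This means that $\varphi^* f' \notin k(S)^p(f) = k(X)^p$. So
\[
X \to S \xrightarrow{\varphi} S' \to X'^{(p)}
\]
is primitive of degree $p^{m+2}$. It is not transversal, since $X_1 = S$ has $K_S \not\equiv 0$.

\begin{example}[$p = 2, 3$]
Let $S = S' = \bP^1 \times \bP^1$, and let $f, f'$ be general of bidegree $(4,4)$ if $p = 2$ and $(3,3)$ if $p = 3$.
These linear systems generate $2$-jets, so all critical points are non-degenerate.
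The coverings are therefore RDP K3 surfaces with points $A_{p-1}$.
Let $\varphi$ be the $m$-th power of the Frobenius on the first factor. This gives every $n \geq 2$.
\end{example}

\begin{example}[$p = 5, 7, 13$]
Let $S = \bP(a,b,c)$ with coordinates $x,y,z$, and take $f$ as follows.
\[
\begin{array}{llll}
p & (a,b,c) & f & \Sing(X) \\ \hline
5 & (1,1,2) & x(z^2 + y^4 + x^3 y) & 5A_4 + A_1 \\
5 & (5,1,2) & x^2 + y^2 z^4 + y^8 z & 3A_4 + A_9 \\
7 & (1,2,3) & x(z^2 + y^3 + x^4 y) & 3A_6 + A_1 + A_2 \\
7 & (7,2,3) & x^2 + y z^4 + y^4 z^2 & A_6 + A_{13} + A_2 \\
13 & (3,4,5) & x^3 y + y^2 z + z^2 x & A_{12} + A_2 + A_3 + A_4
\end{array}
\]
The points $A_{p-1}$ lie over the critical points of $f$ on the smooth locus of $S$, which are non-degenerate.
The points $A_9$ and $A_{13}$ lie over the vertex of weight $2$.
They are quotients of $uv = w^p$ by $(u,v) \mapsto (-u,-v)$.
The remaining points lie over vertices where the affine cone is smooth, and have type $\frac1j(1,-1)$.
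In each case the degree of $w^p = f$ is the sum of the four weights. So $X$ is an RDP K3 surface.

For $Q = p^e > 1$, choose a monomial $M(x,y)$ of degree $cQ$ that is not a $p$-th power, and put
\[
\varphi_Q(x,y,z) = (x^Q, \, y^Q, \, z^Q + M).
\]
Put $\varphi_1 = \mathrm{id}$. Then $\varphi_Q$ is a finite purely inseparable endomorphism of $S$ of degree $Q^2$.
It is primitive, because the pullback of $z^b/y^c$ is not a $p$-th power. This gives every even $n$.

For $p = 5, 7$, compose $\varphi_Q$ with the morphism $\bP(1,b,c) \to \bP(p,b,c)$ of degree $p$ given by $(x^p, y, z)$.
The composite is primitive for the same reason. This gives every odd $n \geq 3$.
\end{example}

\begin{example}[$p = 11$]
Let $X \subset \bP(1,1,4,6)$, with coordinates $s,t,x,y$, be defined by
\[
y^2 = x^3 + s^8 x + s t^{11}.
\]
It is an RDP K3 surface with $2A_{10} + A_1$.
Let $P = 11^e$ with $e \geq 0$, and $Q = 11P$. Put
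\begin{gather*}
s' = s^Q, \qquad x' = x^Q, \qquad y' = (y^P + s^{6P-4} x)^{11}, \\
t' = t^Q + 2 s^{5P-4} x y^P + s^{11P-8} x^2 .
\end{gather*}
On $X$ we have $(y^P + s^{6P-4}x)^2 - x^{3P} - s^{8P} x^P = s^P t'$.
Taking the $11$-th power shows that $(s', t', x', y')$ satisfies the equation of $X$.
This map is injective on the points of the affine cone.
So it defines a finite purely inseparable endomorphism of $X$ of degree $Q^2 = 11^{2e+2}$.

On $s = 1$ the form $dt'$ is a nonzero multiple of $dx$. Hence the endomorphism is primitive,
and $\cF_0$ contains the derivation $s \partial_t$, which vanishes along $s = 0$.
So $F_0 \not\equiv 0$, and the endomorphism is not transversal. This gives every even $n$.
\end{example}

This completes the proof of Theorem \ref{thm:main}.

\end{document}
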